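\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ber}[2]{\mathrm{B}_{#2}(#1)}

\title{Forbidding Berge cliques in hypergraphs\\ of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em Berge copy} of a graph $F$ is a hypergraph obtained by enlarging the edges of $F$ to distinct hyperedges. The {\em uniformity threshold} $\thr(F)$ is the least $r_0$ such that, for every $r\ge r_0$, an $n$-vertex $r$-uniform hypergraph with no Berge copy of $F$ has $o(n^2)$ edges. Gr\'osz, Methuku, and Tompkins introduced this parameter and showed that $\thr(K_k)$ lies between $(k-1)^2+1$ and the Ramsey number $R(K_k,K_k)$. We prove that
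\[\thr(K_k)\ge 2^{(1/2-o(1))k}.\]
Thus the threshold for cliques is exponential in $k$, with a base at least as large as the one in Erd\H{o}s's bound for Ramsey numbers. We also show that $\thr(F)=2^{k^{1-o(1)}}$ for almost every graph $F$ on $k$ vertices.
\end{abstract}

\section{Introduction}

A hypergraph $H$ is {\em $r$-uniform} if all of its edges have size $r$. We write $e(H)$ for its number of edges. Given a family $\mathcal F$ of $r$-uniform hypergraphs, the {\em Tur\'an number} $\ex(n,\mathcal F)$ is the largest value of $e(H)$ over all $r$-uniform $H$ on $n$ vertices that contain no member of $\mathcal F$. This paper concerns the following families, introduced in full generality by Gerbner and Palmer~\cite{GP}.

\begin{definition}
Let $F$ be a graph. A {\bf Berge $F$} in a hypergraph $H$ consists of injections $\psi:V(F)\to V(H)$ and $\phi:E(F)\to E(H)$ such that $\psi(u),\psi(v)\in\phi(uv)$ for every $uv\in E(F)$. The image of $\psi$ is its {\bf core}.
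\end{definition}

We write $\Ber{F}{r}$ for the family of $r$-uniform Berge copies of $F$. For graphs $F_1,F_2$, the {\em Ramsey number} $R(F_1,F_2)$ is the least $N$ such that every red--blue coloring of the edges of $K_N$ has a red $F_1$ or a blue $F_2$.

Our question is how large $r$ can be, in terms of $k$, while $\ex(n,\Ber{K_k}{r})$ remains at least quadratic in $n$.

\subsection{Known extremal results for Berge cliques}

Fix $k\ge3$. For $r<k$, complete $r$-partite hypergraphs show that $\ex(n,\Ber{K_k}{r})=\Theta(n^r)$. For $r\ge k$, Gerbner and Palmer~\cite{GP} proved that $\ex(n,\Ber{K_k}{r})=O(n^2)$. The exponent $2$ cannot be lowered for any $r$: a construction of Erd\H{o}s, Frankl, and R\"odl~\cite{EFR} gives $r$-uniform hypergraphs with $n^{2-o(1)}$ edges and no Berge triangle.

Gy\H{o}ri~\cite{gyori} showed that the Tur\'an number of Berge triangles is quadratic for $r\in\{3,4\}$. Gr\'osz, Methuku, and Tompkins~\cite{GMT} showed that it is $o(n^2)$ for $r\ge5$, and that the same drop occurs for every graph once $r$ is large enough.

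\subsection{Known results for the uniformity threshold}

\begin{definition}
The {\bf uniformity threshold} $\thr(F)$ of a graph $F$ is the least integer $r_0\ge2$ such that $\ex(n,\Ber{F}{r})=o(n^2)$ for every fixed $r\ge r_0$.
\end{definition}

\begin{thm}[Gr\'osz--Methuku--Tompkins~\cite{GMT}]\label{thm:GMT}
Let $F$ be a non-bipartite graph with clique number $\omega$, and let $F'$ be obtained from $F$ by deleting an edge. Then
\[(\omega-1)^2+1\le \thr(F)\le R(F,F').\]
\end{thm}

The upper bound rests on the graph removal lemma. The lower bound comes from blowing up the vertices of a {\em linear} hypergraph, that is, one in which any two edges share at most one vertex. It is also shown in~\cite{GMT} that if only linear hypergraphs are allowed, then the threshold equals the chromatic number $\chi(F)$. Gerbner sharpened the upper bound and used this to find $\thr(F)$ for several classes of graphs.

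\begin{thm}[Gerbner~\cite{gerbner}]\label{thm:gerbner}
With $F$ and $F'$ as above, $\thr(F)\le R(K_{\chi(F)},F')$.
\end{thm}

For cliques the two upper bounds agree, and they leave the range
\begin{equation}\label{eq:old}
(k-1)^2+1\le\thr(K_k)\le R(K_k,K_k).
\end{equation}
The right side is at least $2^{k/2}$ by a theorem of Erd\H{o}s~\cite{erdos}. It is at most $4^k$ by a theorem of Erd\H{o}s and Szekeres~\cite{ES}; see~\cite{CGMS} for an exponential improvement. To our knowledge, no lower bound on $\thr(F)$ larger than $|V(F)|^2$ was known for any graph $F$.

\section{New Results}

We show that Berge $K_k$-free hypergraphs can have quadratically many edges even when the uniformity is exponential in $k$. All logarithms are to base $2$.

\begin{thm}\label{thm:main}
For every $\ep>0$ there is a $k_0$ such that the following holds. If $k\ge k_0$ and $k\le r\le 2^{(1/2-\ep)k}$, then as $n\to\infty$,
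\[(1-o(1))\frac{n^2}{r^2}\le\ex(n,\Ber{K_k}{r})\le\frac{k^4}{4}\cdot\frac{n^2}{r^2}.\]
\end{thm}

The upper bound here is a routine count, and the lower bound is the new part. Together with \eqref{eq:old}, it determines the type of growth of the threshold.

\begin{cor}\label{cor:main}
As $k\to\infty$,
\[2^{(1/2-o(1))k}\le\thr(K_k)\le R(K_k,K_k).\]
In particular, $\thr(K_k)=2^{\Theta(k)}$.
\end{cor}

We do not determine the base of the exponential. Note, however, that any base larger than $\sqrt2$ in the lower bound would give an exponential improvement of Erd\H{o}s's bound for $R(K_k,K_k)$.

A Berge $F$ contains a Berge copy of every subgraph of $F$, so Corollary~\ref{cor:main} gives $\thr(F)\ge2^{(1/2-o(1))\omega}$ for every graph with clique number $\omega$. Large cliques are not necessary for a large threshold, as our second result shows.

\begin{thm}\label{thm:random}
There are constants $c,C>0$ such that a uniformly random graph $F$ on $k$ labeled vertices satisfies
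\[2^{ck/\log k}\le\thr(F)\le 2^{Ck\log\log k/\log k}\]
with probability tending to $1$ as $k\to\infty$.
\end{thm}

\section{Main Lemmas and the Proof of Theorem~\ref{thm:main}}

The {\em co-degree} $d_H(x,y)$ counts the edges of $H$ that contain both $x$ and $y$. The pairs of positive co-degree form the {\em shadow} of $H$.

Our approach has a parallel in the work of Luo and Spiro~\cite{LS} on {\em traces}, which are Berge copies whose edges each meet the core in only two vertices (see also~\cite{FL,GPi}). They separate pairs of co-degree $1$ from pairs of larger co-degree. They then show that a $K_{2,t}$ in the shadow comes from a trace whenever a domination condition holds simultaneously in two auxiliary graphs, and they find large sets with this property by a random choice.

Our argument runs in the opposite direction. We build a hypergraph in which a clique of the shadow can be the core of a Berge clique only if a domination condition holds simultaneously in several auxiliary graphs. When the condition fails, two pairs of co-degree $1$ are forced into the same edge. We then choose the auxiliary graphs at random so that no large set satisfies the condition. Our condition differs from the one in~\cite{LS}, and we do not use the lemmas of that paper.

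A set $L$ of vertices in a graph {\em dominates} a vertex $v$ if $v\in L$ or $v$ has a neighbor in $L$.

\begin{definition}
A {\bf $D$-system} on $[r]$ is a sequence $(G;G_1,\dots,G_D)$ of graphs on $[r]$ such that $G$ has at least one edge and $G\sub G_g$ for all $g\in[D]$.

A set $S\sub[r]$ is {\bf admissible} if the following holds for every $g\in[D]$ and every clique $L\sub S$ of $G_g$ with $|L|=2D$: the vertices of $S$ that are not dominated by $L$ in $G_g$ span at most one edge of $G$.
\end{definition}

Our first lemma turns any such system into a hypergraph with quadratically many edges.

\begin{lem}\label{lem:construct}
For every $D$-system on $[r]$ there is a positive even integer $d$ such that, for every sufficiently large prime $q$, there is an $r$-uniform hypergraph $H$ with the following properties.
\begin{itemize}
\item[(a)] The vertex set is the union of disjoint classes $V_1,\dots,V_r$ of size $q^{d/2}$, every edge has one vertex in each class, and $e(H)=q^d$.
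\item[(b)] If $Z$ is the core of a Berge clique in $H$, then $\{i:Z\cap V_i\ne\emptyset\}$ is an admissible set of size $|Z|$.
\end{itemize}
\end{lem}

The other two lemmas provide systems with no large admissible set. A {\em one-edge triple} of a graph is a set of three vertices spanning exactly one edge.

\begin{lem}\label{lem:system}
For every $\eta>0$ there is a $D$ such that the following holds for all sufficiently large $k$ and all $k\le r\le4^k$. Let $G$ be a graph on $[r]$ in which every $k$-set contains at least $\eta k^3$ one-edge triples. Then there is a $D$-system $(G;G_1,\dots,G_D)$ with no admissible set of size $k$.
\end{lem}

\begin{lem}\label{lem:count}
For every $\ep>0$ there is an $\eta>0$ such that, for all sufficiently large $k$, at most $2^{\ep k^2/2}$ graphs on $[k]$ have fewer than $\eta k^3$ one-edge triples.
\end{lem}

The first two lemmas combine to give a general criterion.

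\begin{thm}\label{thm:criterion}
Let $\eta>0$, let $k$ be sufficiently large in terms of $\eta$, and let $k\le r\le 4^k$. Suppose there is a graph on $r$ vertices in which every $k$-set contains at least $\eta k^3$ one-edge triples. Then as $n\to\infty$,
\[\ex(n,\Ber{K_k}{r})\ge(1-o(1))\frac{n^2}{r^2}.\]
\end{thm}

We deduce the main theorem from this criterion before proving it.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:criterion} and Lemma~\ref{lem:count}]
Take $\eta$ from Lemma~\ref{lem:count}, and let $G$ be a uniformly random graph on $[r]$. The expected number of $k$-sets with fewer than $\eta k^3$ one-edge triples is at most
\[r^k\cdot2^{\ep k^2/2-\binom k2}\le2^{-\ep k^2/2+k/2},\]
which is less than $1$ for large $k$. Some $G$ therefore has no such set, and Theorem~\ref{thm:criterion} gives the lower bound.

For the upper bound, let $H$ be an $r$-uniform hypergraph on $n$ vertices with no Berge $K_k$. Call a pair {\em light} if its co-degree is less than $\binom k2$. Every set of $k$ vertices contains a light pair, since otherwise distinct edges could be assigned to its pairs greedily. Hence the number of light pairs inside any edge is at least
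\[\binom rk\Big/\binom{r-2}{k-2}=\frac{r(r-1)}{k(k-1)}\ge\frac{r^2}{k^2}.\]
Counting incidences between edges and light pairs gives $e(H)\,r^2/k^2\le\binom k2\binom n2\le k^2n^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, assuming Lemmas~\ref{lem:construct} and~\ref{lem:system}]
Lemma~\ref{lem:system} gives a $D$-system on $[r]$ with no admissible $k$-set. Let $d$ be the integer that Lemma~\ref{lem:construct} assigns to it. Given a large $n$, let $q$ be the largest prime with $rq^{d/2}\le n$. Since $r$ and $d$ do not depend on $n$, the prime number theorem gives $q^{d/2}=(1-o(1))n/r$.

The hypergraph from Lemma~\ref{lem:construct} has at most $n$ vertices and $(1-o(1))n^2/r^2$ edges, and it contains no Berge $K_k$ by part (b). We add isolated vertices to bring the number of vertices to $n$.
\end{proof}

Section~\ref{sec:construct} contains the construction for Lemma~\ref{lem:construct}. Lemmas~\ref{lem:system} and~\ref{lem:count} are proved in Section~\ref{sec:system}, and Theorem~\ref{thm:random} in Section~\ref{sec:random}.

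All vector spaces below are finite-dimensional over $\F_q$. We identify tensor products that differ only in the order of their factors. We will use the standard fact that if a linear map $\rho$ is injective, then so is $\id\otimes\rho$.

\section{Undominated Vertices and Co-Degrees}\label{sec:construct}

Fix a $D$-system $(G;G_1,\dots,G_D)$ on $[r]$. The edges of our hypergraph will be indexed by the vectors $w$ of a space $W$. The vertex of such an edge in $V_i$ will consist of $D$ linear images of $w$, each in a space of dimension $\dim W/(2D)$. The linear maps will act generically on overlapping sets of tensor factors of $W$. Operators of this kind are familiar from work on the quantum local lemma; see for example~\cite{HLSZ}.

Let $T=[r]\times[D]$, and let $\cP$ be the family of the following subsets of $T$:
\begin{itemize}
\item[---] $\{i,j\}\times[D]$, for each edge $ij$ of $G$;
\item[---] $L\times\{g\}$, for each $g\in[D]$ and each clique $L$ of $G_g$ with $|L|=2D$.
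\end{itemize}
Every member of $\cP$ has size $2D$. Let $\cQ$ consist of the members of $\cP$ together with all one-element subsets of $T$. For each $Q\in\cQ$ take a space $U_Q$ of dimension $2D$, and put
\[W=\bigotimes_{Q\in\cQ}U_Q,\qquad d=\dim W=(2D)^{|\cQ|}.\]
Note that $d$ is even and does not depend on $q$.

For $s\in T$ we have $W=W_s\otimes W_s'$, where
\[W_s=\bigotimes_{Q\in\cQ:\,s\in Q}U_Q,\qquad W'_s=\bigotimes_{Q\in\cQ:\,s\notin Q}U_Q.\]
Since $\{s\}\in\cQ$, the dimension of $W_s$ is divisible by $2D$. Let $Y_s$ be a space of dimension $\dim W_s/(2D)$, and let $X_s=Y_s\otimes W_s'$, so that $\dim X_s=d/(2D)$. Any linear map $M_s:W_s\to Y_s$ defines a linear map
\[\pi_s=M_s\otimes\id:W\to X_s.\]

\begin{lem}\label{lem:generic}
If $q>d|\cP|$, then the maps $M_s$ can be chosen so that, for every $P\in\cP$, the map
\[\pi_P:W\to\bigoplus_{s\in P}X_s,\qquad w\mapsto(\pi_sw)_{s\in P},\]
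is a bijection.
\end{lem}

\begin{proof}
Fix bases of all the spaces involved. Each $\pi_P$ is a map between spaces of dimension $d$, so $\det\pi_P$ is a polynomial of degree at most $d$ in the entries of the matrices $M_s$.

We check that this polynomial is nonzero for each fixed $P$. Let $(\lambda_s)_{s\in P}$ be a basis of the dual of $U_P$. For $s\in P$, the space $U_P$ is one of the factors of $W_s$, and the product of the other factors has the same dimension as $Y_s$. Identify this product with $Y_s$ and take $M_s=\lambda_s\otimes\id$. Write $W=U_P\otimes W''$. Under these identifications, $\pi_s$ is the map $\lambda_s\otimes\id:U_P\otimes W''\to W''$. Since the $\lambda_s$ form a basis, this choice makes $\pi_P$ a bijection.

Thus $\prod_{P\in\cP}\det\pi_P$ is a nonzero polynomial over $\F_q$ of degree less than $q$. Such a polynomial cannot vanish at every point with coordinates in $\F_q$.
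\end{proof}

Fix maps as in Lemma~\ref{lem:generic}. The next lemma uses the fact that maps acting on disjoint sets of factors commute.

\begin{lem}\label{lem:commute}
Let $P\in\cP$ and $s\in T$, and suppose that no member of $\cQ$ both contains $s$ and meets $P$. Let $w\in W$ and $y\in X_s$. Suppose that for each $p\in P$ there is a $w_p\in W$ with
\[\pi_pw_p=\pi_pw\qquad\text{and}\qquad\pi_sw_p=y.\]
Then $\pi_sw=y$.
\end{lem}

\begin{proof}
Let $p\in P$. By hypothesis, every factor of $W_p$ is a factor of $W'_s$. With respect to $W=W_s\otimes W_s'$ we can therefore write $\pi_p=\id\otimes\rho_p$, where $\rho_p$ is a linear map defined on $W_s'$. It follows that
\[(\id\otimes\rho_p)\circ\pi_s=M_s\otimes\rho_p=(M_s\otimes\id)\circ\pi_p,\]
where the identity on the left acts on $Y_s$. Applying this to $w-w_p$ gives
\begin{equation}\label{eq:vanish}
(\id\otimes\rho_p)(\pi_sw-y)=(M_s\otimes\id)(\pi_pw-\pi_pw_p)=0.
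\end{equation}

The map $\rho=(\rho_p)_{p\in P}$ is injective on $W'_s$. Indeed, if $\rho z=0$, then $W_s\otimes z$ lies in the kernel of the bijection $\pi_P$, so $z=0$. Hence $\id\otimes\rho$ is injective on $X_s=Y_s\otimes W_s'$. Since \eqref{eq:vanish} holds for all $p\in P$, we obtain $\pi_sw=y$.
\end{proof}

We now define $H$. For $i\in[r]$, let $V_i$ be a copy of $\bigoplus_{g\in[D]}X_{(i,g)}$, with different classes disjoint. We write $x(g)$ for the $g$th component of a vertex $x$. For $w\in W$, let $E_w$ be the $r$-set whose vertex in $V_i$ is
\[(\pi_{(i,1)}w,\dots,\pi_{(i,D)}w).\]
The edges of $H$ are the sets $E_w$ with $w\in W$.

Let $ij\in E(G)$, $x\in V_i$, and $y\in V_j$. Lemma~\ref{lem:generic} with $P=\{i,j\}\times[D]$ shows that exactly one $w\in W$ satisfies $x,y\in E_w$. As $G$ has an edge, the sets $E_w$ are distinct. Moreover,
\begin{equation}\label{eq:codeg}
d_H(x,y)=1\quad\text{whenever }x\in V_i,\ y\in V_j,\ ij\in E(G).
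\end{equation}

The central property of $H$ is that common neighbors in undominated classes all lie in a single edge.

\begin{lem}\label{lem:trap}
Let $g\in[D]$, let $L$ be a clique of $G_g$ with $|L|=2D$, and let $x_\ell\in V_\ell$ for $\ell\in L$. Then there is an edge $E$ of $H$ with the following property. If $i\in[r]$ is not dominated by $L$ in $G_g$, and $y\in V_i$ satisfies $d_H(x_\ell,y)\ge1$ for all $\ell\in L$, then $y\in E$.
\end{lem}

\begin{proof}
Let $P=L\times\{g\}$. By Lemma~\ref{lem:generic} there is a $w\in W$ with $\pi_{(\ell,g)}w=x_\ell(g)$ for all $\ell\in L$. We take $E=E_w$.

Let $i$ and $y$ be as in the statement, fix $h\in[D]$, and put $s=(i,h)$. We have $i\notin L$. If a member of $\cQ$ contained both $s$ and some $(\ell,g)\in P$, then it would be either $\{i,\ell\}\times[D]$ with $i\ell\in E(G)$, or $L'\times\{g\}$ with $L'$ a clique of $G_g$ containing $i$ and $\ell$. In both cases $i\ell\in E(G_g)$, contrary to the choice of $i$. So $P$ and $s$ satisfy the first hypothesis of Lemma~\ref{lem:commute}.

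For each $p=(\ell,g)\in P$, choose $w_p$ such that $E_{w_p}$ contains $x_\ell$ and $y$. Then $\pi_pw_p=x_\ell(g)=\pi_pw$ and $\pi_sw_p=y(h)$. Lemma~\ref{lem:commute} gives $\pi_{(i,h)}w=y(h)$. This holds for every $h$, so $y\in E_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construct}]
Each $V_i$ is a space of dimension $D\cdot d/(2D)=d/2$, and the $q^d$ edges $E_w$ are distinct. This proves (a).

For (b), let $Z$ be the core of a Berge clique. Any two vertices of $Z$ lie in a common edge, and hence in different classes. We may thus write $Z=\{x_i:i\in S\}$ with $x_i\in V_i$ and $|S|=|Z|$.

Suppose that $S$ is not admissible. Then there are $g\in[D]$, a clique $L\sub S$ of $G_g$ of size $2D$, and distinct edges $ab,a'b'$ of $G$ inside $S$, none of whose ends is dominated by $L$ in $G_g$. By Lemma~\ref{lem:trap}, some edge $E$ of $H$ contains $x_a,x_b,x_{a'},x_{b'}$. By \eqref{eq:codeg}, $E$ is the only edge containing $\{x_a,x_b\}$, and also the only edge containing $\{x_{a'},x_{b'}\}$. A Berge clique assigns different edges to these two pairs, so this is impossible.
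\end{proof}

\section{Proofs of Lemmas~\ref{lem:system} and~\ref{lem:count}}\label{sec:system}

We begin with Lemma~\ref{lem:system}. A one-edge triple consists of an edge of $G$ and a vertex that dominates neither of its ends. Our task is to replace this vertex by a clique of size $2D$. We will color all pairs with $D$ colors and form $G_g$ by adding the pairs of color $g$ to $G$. Ramsey's theorem supplies the cliques, and a random coloring ensures that the added pairs spoil few triples.

We may assume $\eta\le1$. Set
\[D=\left\lceil2\cdot8^{4/\eta}\right\rceil,\qquad m=\lceil4D/\eta\rceil,\]
and choose $N$ such that every $D$-coloring of the edges of $K_N$ has a monochromatic $K_m$. These three numbers depend only on $\eta$, and we take $k$ large in terms of them.

Given a coloring $\sigma$ of the pairs of $[r]$ with colors from $[D]$, a set $S\sub[r]$, and a function $f:S\to[D]$, call a pair $\{u,v\}\sub S$ {\em $f$-bad} if $\sigma(uv)\in\{f(u),f(v)\}$.

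\begin{claim}\label{cl:color}
There is a coloring $\sigma$ such that, for every $k$-set $S\sub[r]$ and every $f:S\to[D]$, fewer than $\eta k^2/4$ pairs are $f$-bad.
\end{claim}

\begin{proof}
Color the pairs independently and uniformly. For fixed $S$ and $f$, the pairs in $S$ are $f$-bad independently, each with probability at most $2/D$. The probability that at least $\eta k^2/4$ of them are $f$-bad is therefore at most
\[2^{\binom k2}(2/D)^{\eta k^2/4}\le2^{k^2/2-3k^2}.\]
There are at most $r^kD^k\le2^{2k^2}D^k$ choices of $S$ and $f$. So the coloring fails with probability at most $D^k2^{-k^2/2}$, which is less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Take $\sigma$ from Claim~\ref{cl:color}, and let $G_g$ consist of the edges of $G$ together with all pairs of color $g$. The hypothesis implies that $G$ has an edge, so this is a $D$-system. Fix a $k$-set $S$. We show that it is not admissible.

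Remove $\sigma$-monochromatic $m$-sets from $S$ one at a time until fewer than $N$ vertices are left. This produces disjoint sets $A_1,\dots,A_t$ with $t\le k/m$. For $u\in A_j$, let $f(u)$ be the color of the pairs in $A_j$. Define $f$ arbitrarily on the leftover vertices.

Consider the pairs $(u,e)$ where $e$ is an edge of $G$ inside $S$ and $u\in S\setminus e$ has no $G$-neighbor in $e$. These correspond to the one-edge triples in $S$, so there are at least $\eta k^3$ of them. Call such a pair {\em good} if $u$ lies in some $A_j$ and the triple $e\cup\{u\}$ contains no $f$-bad pair. The number of good pairs is at least
\[\eta k^3-Nk^2-\frac{\eta k^2}{4}\cdot k\ge\frac{\eta k^3}{2}.\]
Hence there is a set $A=A_j$ such that at least $\eta mk^2/2$ good pairs $(u,e)$ have $u\in A$. Let $g$ be the color of $A$, so that $A$ is a clique of $G_g$.

For each edge $e$ of $G$ inside $S$, let $A(e)$ be the set of $u\in A$ for which $(u,e)$ is good. If $u\in A(e)$ and $v\in e$, then $u\ne v$, $uv\notin E(G)$, and $\sigma(uv)\ne f(u)=g$. Thus $A(e)$ dominates neither end of $e$ in $G_g$.

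We have $\sum_e|A(e)|\ge\eta mk^2/2$. The edges with $|A(e)|<2D$ contribute at most $2D\binom k2\le\eta mk^2/4$ to this sum, and every other edge contributes at most $m$. So at least $\eta k^2/4$ edges satisfy $|A(e)|\ge2D$. Since $\eta k^2/4>2^m$, two distinct such edges $e,e'$ have $A(e)=A(e')$.

Let $L$ be any $2D$-element subset of $A(e)$. Then $L$ is a clique of $G_g$ that dominates no end of $e$ or $e'$ in $G_g$. Hence $S$ is not admissible.
\end{proof}

The graphs with no one-edge triple are the complete multipartite graphs, so Lemma~\ref{lem:count} can be deduced from the induced removal lemma. We give a short direct proof instead.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Choose $0<\gamma<1/3$ with $(e/(3\gamma))^{3\gamma}\le2^{\ep/4}$, and let $\eta=\gamma^2$. Let $G$ be a graph on $[k]$ with fewer than $\eta k^3$ one-edge triples. For a non-adjacent pair $uv$, let $\Delta(u,v)$ be the number of vertices adjacent to exactly one of $u,v$. Each such vertex forms a one-edge triple with $u$ and $v$, and each one-edge triple arises twice in this way. Therefore
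\begin{equation}\label{eq:delta}
\sum_{uv\notin E(G)}\Delta(u,v)\le2\gamma^2k^3.
\end{equation}

For each vertex $v$ we predict its neighbors in $[v-1]$ from the graph induced on $[v-1]$ and one number $p(v)\in\{0,\dots,v-1\}$. Let $I_v$ be the set of non-neighbors of $v$ in $[v-1]$.
\begin{itemize}
\item[---] If $|I_v|<\gamma k$, set $p(v)=0$ and predict that $v$ is adjacent to all of $[v-1]$. This makes fewer than $\gamma k$ errors.
\item[---] Otherwise, let $p(v)$ be a vertex $u\in I_v$ minimizing $\Delta(u,v)$, and predict that $v$ has the same neighbors in $[v-1]$ as $p(v)$. The number of errors is at most
\[\Delta(p(v),v)\le\frac1{\gamma k}\sum_{u\in I_v}\Delta(u,v).\]
\end{itemize}
By \eqref{eq:delta}, at most $3\gamma k^2$ pairs are predicted wrongly in total. The graph $G$ can be rebuilt one vertex at a time from the function $p$ and the set of these pairs. For large $k$, the number of possible graphs is thus at most
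\[k!\sum_{i\le3\gamma k^2}\binom{k^2}{i}\le k!\left(\frac e{3\gamma}\right)^{3\gamma k^2}\le2^{\ep k^2/2}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

Here the case $D=1$ of the construction is enough. Let $s=\lfloor k/(2\log k)\rfloor$. We use the classical fact~\cite{GM} that, with probability tending to $1$, the random graph $F$ satisfies $\chi(F)\ge s$ and $\chi(F)=O(k/\log k)$.

Write $\chi=\chi(F)$. Theorem~\ref{thm:gerbner} and the Erd\H{o}s--Szekeres bound~\cite{ES} give
\[\thr(F)\le R(K_\chi,K_k)\le\binom{k+\chi}{\chi}\le\left(\frac{2ek}{\chi}\right)^{\chi}=2^{O(k\log\log k/\log k)}.\]

For the lower bound, let $r=\lfloor2^{s/2^{27}}\rfloor$, which exceeds $s$ for large $k$. Let $G$ be a uniformly random graph on $[r]$, independent of $F$. Call a sequence $(a_1,\dots,a_5)$ of distinct vertices of $G$ an {\em obstruction} if $a_1a_2,a_3a_4,a_4a_5\in E(G)$ and $G$ has no edge between $\{a_1,a_2\}$ and $\{a_3,a_4,a_5\}$. Taking $L=\{a_1,a_2\}$ shows that the vertex set of an obstruction is not admissible in the $1$-system $(G;G)$.

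\begin{claim}\label{cl:random}
With probability tending to $1$, the following holds. For all distinct $u_1,\dots,u_s\in V(F)$ and all distinct $i_1,\dots,i_s\in[r]$, there are indices $j_1,\dots,j_5$ such that $u_{j_1},\dots,u_{j_5}$ form a clique in $F$ and $(i_{j_1},\dots,i_{j_5})$ is an obstruction.
\end{claim}

\begin{proof}
Choose a prime $p\ge5$ with $s/10\le p\le s/5$, and identify $[5]\times\F_p$ with a subset of $[s]$. For $a,b\in\F_p$, consider the sequence of five indices whose $h$th term is $(h,a+hb)$. This gives $p^2\ge s^2/100$ sequences, any two of which share at most one index.

Fix the $u_j$ and the $i_j$. For each of our sequences, the required property prescribes ten pairs of $F$ and nine pairs of $G$, so it has probability $2^{-19}$. Different sequences involve different pairs, so these events are independent. The probability that none occurs is at most
\[(1-2^{-19})^{s^2/100}\le2^{-s^2/2^{26}}.\]
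There are at most $(kr)^s$ choices of the $u_j$ and $i_j$. Hence the claim fails with probability at most $2^{s\log k-s^2/2^{27}}$, which tends to $0$.
\end{proof}

With probability tending to $1$, then, $F$ satisfies $\chi(F)\ge s$ and there is a graph $G$ for which the conclusion of Claim~\ref{cl:random} holds. This $G$ contains an obstruction, so it has an edge. Let $H$ be a hypergraph given by Lemma~\ref{lem:construct} for the $1$-system $(G;G)$.

Suppose that $H$ contains a Berge $F$. Assign to each vertex of $F$ the index of the class that contains its image. This is a proper coloring of $F$, so there are vertices $u_1,\dots,u_s$ with distinct indices $i_1,\dots,i_s$. By Claim~\ref{cl:random}, five of them form a clique in $F$ whose indices form an obstruction. This clique gives a Berge $K_5$ in $H$ whose set of classes is not admissible, contradicting Lemma~\ref{lem:construct}(b).

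So $H$ has no Berge $F$. Choosing $q$ as in the proof of Theorem~\ref{thm:criterion} gives $\ex(n,\Ber{F}{r})\ge(1-o(1))n^2/r^2$. Therefore $\thr(F)>r=2^{\Omega(k/\log k)}$, and Theorem~\ref{thm:random} follows. \qed

\section{Concluding remarks}

It would be interesting to know whether $\log\thr(K_k)=(1+o(1))\log R(K_k,K_k)$. One cannot simply apply our construction to an optimal Ramsey graph $G$. Every set on which $G$ is complete multipartite is admissible, whatever $G_1,\dots,G_D$ are, so the method has to exclude all such $k$-sets and not only cliques and independent sets. For random $G$ this costs only a factor $2^{o(k)}$ in the number of vertices.

Our lower bounds give nothing new for graphs of bounded chromatic number. For these, Theorem~\ref{thm:gerbner} shows that $\thr(F)$ is at most polynomial in $|V(F)|$, and we do not know whether it is always at most linear. The graphs $K_{t,t,t}$ are a natural first case.

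\end{document}
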